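\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{A Short Proof of the Existence Theorem for Vortices in\\
the Aharony--Bergman--Jafferis--Maldacena Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract.}
A short proof is given of the theorem of Han and Yang on the existence and
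uniqueness of multiple vortices in the mass-deformed
Aharony--Bergman--Jafferis--Maldacena model with gauge group $U(N)\times U(N)$.
One monotone iteration, started at the vacuum and bounded in $L^1$ by the vortex
numbers, yields the planar solution, the doubly periodic solution, and the
quantized integrals together. No functional and no lower solution is needed. The
planar solution is shown to decay with the exact exponent $2\mu$, where $\mu$ is
the mass parameter. This recovers the originally stated decay estimate wherever
that estimate is true, and corrects it elsewhere.
\end{quote}

\section{Introduction}

Chern--Simons gauge fields coupled to bifundamental matter form the low-energy
description of multiple M2-branes proposed by Aharony, Bergman, Jafferis, and
Maldacena (ABJM) \cite{abjm}. After a deformation by a mass parameter $\mu>0$, the
theory carries vortices of Bogomol'nyi--Prasad--Sommerfield (BPS) type, which were
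found by Kim, Kim, Kwon, and Nakajima \cite{kkkn} and by Auzzi and Kumar
\cite{ak}. For the gauge group $U(N)\times U(N)$, the ansatz of \cite{kkkn} leads
to $N-1$ coupled elliptic equations with exponential nonlinearities. They extend
the Abelian Higgs vortex equation, whose planar and doubly periodic solutions are
classical \cite{T,JT,WY}.

Han and Yang \cite{HY} proved that prescribed vortices determine a unique solution
of this system over the plane, and found the exact condition for solvability over a
doubly periodic domain. Their proof subtracts background functions, applies a
Cholesky factorization to reach a variational problem, and then treats the two
domains separately. The plane requires the coercivity estimates of Jaffe and Taubes
\cite{JT}, followed by decay estimates for the solution and for its gradient, from
which the quantized integrals are obtained. The periodic domain requires the direct
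minimization of Lieb and Yang \cite{LY}, with the Trudinger--Moser inequality. The
equations of \cite{ak} were solved variationally in \cite{LY,CZZ}, and a periodic
case also by the Leray--Schauder theorem in \cite{CZZ}. Related results for general
classes of systems may be found in \cite{Y,M}.

The present proof rests on a different feature of the system: its coupling matrix
has nonpositive entries off the diagonal. The usual iteration started at the vacuum
is therefore monotone. Integrating one step of it shows that no iterate carries
more flux than the vortex numbers allow. The positivity of the Green function then
turns this into an $L^1$ bound, in the single line \eqref{key}, provided that the
area of the domain exceeds certain explicit numbers. On a periodic domain this
proviso is exactly the condition of \cite{HY}, and on the plane it always holds.
The monotone convergence theorem now gives a solution in both cases. Beyond that
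theorem we use only the Green function of $\kappa-\Delta$, interior regularity for
Poisson's equation, the mean value inequality, and the maximum principle
\cite{LL,GT}. No existence theorem for a nonlinear equation is invoked.

Monotone iteration is an old method \cite{S}, and it has been applied to vortices
in \cite{WY,CY,SY,LinY}. Its convergence is normally secured by a lower solution
or, as in \cite{SY}, by an energy estimate. Working in $L^1$ is also a familiar
idea for semilinear equations \cite{BBC}, including vortex systems with measure
data \cite{LPY}. Our uniqueness argument is a pointwise form of the convexity used
in \cite{HY}, and the comparison with exponential barriers is standard
\cite{JT,HY}. What we contribute is the combination of \eqref{flux} and
\eqref{key}, which replaces the lower solution and which we have not seen
elsewhere, and the reduction of the decay problem to one scalar function.

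One assertion of \cite{HY} has to be amended. The decay exponent stated there
depends on the least eigenvalue of the coupling matrix, and for some parameters it
is larger than the true one. We prove the optimal exponent, which gives the stated
estimate in every case in which it holds. All other assertions of the theorem are
proved as stated.

The paper is arranged as follows. Section 2 contains the equations and the
theorems. Section 3 constructs the solution and proves its uniqueness over both
domains at once. Section 4 supplies the two remaining points, namely the necessity
of the periodic condition and the behavior at infinity. Section 5 makes the results
explicit for $a=0$. Section 6 compares the decay estimates with those of \cite{HY}
and works out the example $N=3$.

\section{Vortex equations and existence theorems}

Put $m=N-1\ge1$ and fix $a\ge0$, $\mu>0$. Let $R$ be the symmetric tridiagonal
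$m\times m$ matrix with
\begin{equation}\label{R}
R_{ii}=2a^2+2i-1,\qquad R_{i,i+1}=R_{i+1,i}=-(a^2+i).
\end{equation}
In the ansatz of \cite{kkkn}, the BPS equations for the complex scalar fields
$f_1,\dots,f_m$ become
\begin{equation}\label{feq}
\partial\overline{\partial}\ln|f_i|^2=\mu^2\Big(\sum_{j=1}^mR_{ij}|f_j|^2-1\Big),
\qquad i=1,\dots,m,
\end{equation}
off the zeros of the fields, where $\partial\overline{\partial}=\frac14\Delta$. We
prescribe the zeros $p_{i,1},\dots,p_{i,n_i}$ of $f_i$, repeated according to
multiplicity. Only the moduli $|f_i|$ enter \eqref{feq}, and uniqueness refers to
them. The equations are posed on $X$, which is either $\bR^2$ or the flat torus
given by a doubly periodic domain $\Omega$. We write $|X|$ for the area, so that
$|\bR^2|=\infty$.

In Section 3.1 we check that $R$ is positive definite and that $R^{-1}$ has
positive entries. Hence
\begin{equation}\label{r}
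r_i=\sum_{j=1}^m(R^{-1})_{ij}>0,\qquad i=1,\dots,m.
\end{equation}
The main theorem of \cite{HY}, with the decay estimate in its optimal form, reads
as follows.

\begin{theorem}\label{thf}
Let $a\ge0$, $\mu>0$, and let the zeros $p_{i,s}$ be arbitrarily prescribed.

(i) Over $\bR^2$, the system \eqref{feq} has exactly one solution with
$|f_i|^2\to r_i$ as $|x|\to\infty$ for all $i$. There is a constant $C$ such that,
for large $|x|$,
\begin{equation}\label{fup}
0\le r_i-|f_i|^2\le C\re^{-2\mu|x|},\qquad i=1,\dots,m.
\end{equation}
If at least one zero is prescribed, there is also $c>0$ such that, for large $|x|$,
\begin{equation}\label{flow}
\sum_{i=1}^m\big(r_i-|f_i|^2\big)\ge c\,|x|^{-1/2}\re^{-2\mu|x|}.
\end{equation}

(ii) Over $\Omega$, there is at most one solution, and there is one precisely when
\begin{equation}\label{fcond}
\pi\sum_{j=1}^m(R^{-1})_{ij}n_j<\mu^2|\Omega|\,r_i\qquad\text{for all }i=1,\dots,m.
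\end{equation}

(iii) Over either domain, the solution satisfies
\begin{equation}\label{fquant}
\int_X\Big(\sum_{j=1}^mR_{ij}|f_j|^2-1\Big)\ud x=-\frac{\pi n_i}{\mu^2},
\qquad i=1,\dots,m.
\end{equation}
\end{theorem}

Since $R$ is invertible, \eqref{feq} shows that the boundary condition in (i) is
equivalent to $\partial\overline{\partial}\ln|f_i|^2\to0$ for all $i$. For $a=0$
the constants can be written out.

\begin{theorem}\label{th0}
If $a=0$, Theorem \ref{thf} holds with $r_i=N-i$, and \eqref{fcond} takes the form
\[
\pi\sum_{j=i}^{N-1}\frac1j\sum_{l=1}^jn_l<\mu^2|\Omega|(N-i),\qquad i=1,\dots,N-1.
\]
\end{theorem}

As in \cite{HY}, we pass to $u_i=\ln|f_i|^2$ and $\lambda=4\mu^2$. Let $\bu$,
$\bU$, $\br$, $\bn$, $\bs$, $\one$ be the column vectors with components $u_i$,
$\re^{u_i}$, $r_i$, $n_i$, $\sum_{s=1}^{n_i}\delta_{p_{i,s}}$, $1$, respectively.
Thus $R\br=\one$, and \eqref{feq} with the prescribed zeros becomes
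\begin{equation}\label{ueq}
\Delta\bu=\lambda(R\bU-\one)+4\pi\bs .
\end{equation}
By a solution we mean a locally integrable $\bu$, with $\bU$ locally bounded, which
satisfies \eqref{ueq} in the sense of distributions.

Such a solution has the expected regularity. Suppose that a point $p$ occurs
$\ell_i\ge0$ times among the zeros of $f_i$. Near $p$, the function
$v_i=u_i-\ell_i\ln|x-p|^2$ has bounded Laplacian, so it is of class $C^{1,\alpha}$.
Since $\re^{u_j}=|x-p|^{2\ell_j}\re^{v_j}$, repeated use of interior regularity
\cite[Ch.~10]{LL} shows that $v_i$ is smooth. In particular, $\bu$ is smooth off
the points $p_{i,s}$, and the difference of two solutions is smooth everywhere.

\begin{theorem}\label{thu}
Let $a\ge0$, $\lambda>0$, and put
\begin{equation}\label{q}
q_i=\frac{4\pi}{\lambda r_i}\sum_{j=1}^m(R^{-1})_{ij}n_j,\qquad i=1,\dots,m.
\end{equation}

(i) Over $\bR^2$, the system \eqref{ueq} has exactly one solution with
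$u_i\to\ln r_i$ at infinity for all $i$. For large $|x|$ it satisfies
$u_i\le\ln r_i$ and
\begin{equation}\label{udecay}
c\,|x|^{-1/2}\re^{-\sqrt\lambda|x|}\le\sum_{i=1}^m(\ln r_i-u_i)
\le C\re^{-\sqrt\lambda|x|},
\end{equation}
with constants $c,C\ge0$, where $c>0$ if $\bn\ne\zero$.

(ii) Over $\Omega$, there is at most one solution, and there is one precisely when
$q_i<|\Omega|$ for all $i$.

(iii) Over either domain, the solution satisfies
$\int_X(R\bU-\one)\,\ud x=-4\pi\bn/\lambda$.
\end{theorem}

This implies Theorem \ref{thf}. Parts (ii) and (iii) are restatements, and (i)
follows from $t/2\le1-\re^{-t}\le t$ for $0\le t\le1$, with $t=\ln r_i-u_i$. We
prove Theorem \ref{thu} in Sections 3 and 4.

\section{Monotone iteration and construction of the solution}

Inequalities between vectors or matrices, and scalar functions of vectors, are
understood componentwise. The superscript $\tau$ denotes transposition.

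\subsection{Positivity of the matrices $R$ and $R^{-1}$}

Write $b_i=a^2+i$. For $\by\in\bR^m$, with the convention $y_0=y_{m+1}=0$, we have
\begin{equation}\label{Ry}
(R\by)_i=b_i(y_i-y_{i+1})-b_{i-1}(y_{i-1}-y_i),\qquad
\by^\tau R\by=\sum_{i=0}^mb_i(y_i-y_{i+1})^2 .
\end{equation}
As $b_0\ge0$ and $b_1,\dots,b_m>0$, the matrix $R$ is positive definite.

Suppose that $R\by\ge\zero$, and split $\by=\by_+-\by_-$ into positive and negative
parts. The off-diagonal entries of $R$ are nonpositive, so
\[
\by_-^\tau R\by_-=\by_-^\tau R\by_+-\by_-^\tau R\by\le0,
\]
and hence $\by\ge\zero$. If moreover some $y_i$ vanishes, then $(R\by)_i\ge0$
forces its neighbors to vanish, and so $\by=\zero$. Taking for $\by$ the columns of
$R^{-1}$, we see that all their entries are positive.

\subsection{The iteration}

Set
\[
w_i=\ln r_i-u_i,\qquad \phi(t)=1-\re^{-t},\qquad
A=\lambda R\,\mathrm{diag}\{r_1,\dots,r_m\}.
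\]
Since $R\br=\one$, we have $A\phi(\bw)=\lambda(\one-R\bU)$, and \eqref{ueq} reads
\begin{equation}\label{weq}
-\Delta\bw+A\phi(\bw)=4\pi\bs .
\end{equation}
Note that $A_{ij}\le0$ for $i\ne j$, that $A^{-1}\ge0$, and that the numbers
\eqref{q} form the vector $\bq=4\pi A^{-1}\bn$.

Put $\kappa=1+\max_iA_{ii}$ and $F(\bt)=\kappa\bt-A\phi(\bt)$. On the set
$\bt\ge\zero$ the derivatives
$\partial F_i/\partial t_j=\kappa\delta_{ij}-A_{ij}\re^{-t_j}$ are bounded and not
less than $\delta_{ij}$, and $F(\zero)=\zero$. On this set, therefore,
\begin{equation}\label{F}
F\text{ is Lipschitz and order preserving, and }F(\bt)\ge\bt .
\end{equation}

Let $G$ be the Green function of $\kappa-\Delta$ on $X$. On the plane it is the
Yukawa potential \cite[Ch.~6]{LL}
\[
G(x)=\int_0^\infty\frac1{4\pi t}\,\re^{-\kappa t-|x|^2/(4t)}\,\ud t,
\]
and on the torus it is the sum of the translates of this function by all periods.
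In both cases $\int_XG\,\ud x=1/\kappa$, and $G$ has a positive lower bound on
every bounded set. We define
\begin{equation}\label{iter}
\bw^0=\zero,\qquad \bw^{k+1}=G*\big(F(\bw^k)+4\pi\bs\big),\qquad k=0,1,\dots
\end{equation}
Here $\bw^1=4\pi G*\bs$ is nonnegative and integrable. By \eqref{F} and induction,
all the iterates are integrable and
\[
\zero=\bw^0\le\bw^1\le\bw^2\le\cdots .
\]
Integrating \eqref{iter} over $X$ gives
\begin{equation}\label{balance}
\kappa\int_X(\bw^{k+1}-\bw^k)\,\ud x+A\int_X\phi(\bw^k)\,\ud x=4\pi\bn .
\end{equation}
The first term is nonnegative and $A^{-1}\ge0$. Consequently,
\begin{equation}\label{flux}
\int_X\phi(w_i^k)\,\ud x\le q_i\qquad\text{for all }i\text{ and }k .
\end{equation}

\subsection{Convergence and quantized integrals}

Assume now that $q_i<|X|$ for all $i$, which is no restriction on the plane. We can
then tile $X$ by translates $Q_\nu$ of a bounded cell $Q$ with $|Q|>\max_iq_i$: we
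take large squares on the plane, and the single cell $\Omega$ on the torus. Choose
$\gamma>0$ such that $G(x-y)\ge\gamma$ whenever $x$ and $y$ lie in the same tile.
By \eqref{iter} and $F(\bt)\ge\bt$,
\[
w_i^{k+1}\ge G*w_i^k\ge\gamma\int_{Q_\nu}w_i^k\,\ud x\qquad\text{on }Q_\nu .
\]
The function $\phi$ is continuous and increasing. It is also subadditive on
$[0,\infty)$, because $\phi(s+t)=\phi(s)+\phi(t)-\phi(s)\phi(t)$. Hence
\eqref{flux} gives
\begin{equation}\label{key}
q_i\ge\int_X\phi(w_i^{k+1})\,\ud x
\ge|Q|\sum_\nu\phi\Big(\gamma\int_{Q_\nu}w_i^k\,\ud x\Big)
\ge|Q|\,\phi\Big(\gamma\int_Xw_i^k\,\ud x\Big).
\end{equation}
Since $q_i<|Q|$, this is a bound independent of $k$:
\[
\int_Xw_i^k\,\ud x\le-\frac1\gamma\ln\Big(1-\frac{q_i}{|Q|}\Big).
\]

By the monotone convergence theorem, $\bw^k$ converges in $L^1(X)$ to some
$\bw\ge\zero$. As $F$ is Lipschitz and $G$ is integrable, we may pass to the limit
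in \eqref{iter} to get $\bw=G*(F(\bw)+4\pi\bs)$. Applying $\kappa-\Delta$ gives
\eqref{weq}. Thus $u_i=\ln r_i-w_i$, for which $\re^{u_i}\le r_i$, is a solution of
\eqref{ueq}. Passing to the limit in \eqref{balance}, we also find
\begin{equation}\label{quant}
A\int_X\phi(\bw)\,\ud x=4\pi\bn ,
\end{equation}
which is the assertion (iii) of Theorem \ref{thu}.

\subsection{Uniqueness}

Let $\bu$ and $\tilde\bu$ be two solutions, both satisfying the boundary condition
if $X=\bR^2$. Their difference $\bz=\bu-\tilde\bu$ is smooth and
$\Delta\bz=\lambda R(\bU-\tilde\bU)$. So $H=\bz^\tau R^{-1}\bz\ge0$ satisfies
\[
\tfrac12\Delta H=\sum_{l=1}^2(\partial_l\bz)^\tau R^{-1}\partial_l\bz
+\lambda\sum_{i=1}^m(u_i-\tilde u_i)\big(\re^{u_i}-\re^{\tilde u_i}\big),
\]
where every term on the right is nonnegative. The function $H$ attains its maximum,
either because $X$ is compact or because $H\to0$ at infinity. By the strong maximum
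principle it is constant. Each term on the right therefore vanishes, and
$\bu=\tilde\bu$.

\section{Doubly periodic and planar cases}

\subsection{Necessity of the periodic condition}

Let $\bu$ be any solution over $\Omega$. Integrating \eqref{weq} gives
\eqref{quant}, that is, $q_i=\int_\Omega\phi(w_i)\,\ud x$. Since $\phi(w_i)<1$
almost everywhere, we get $q_i<|\Omega|$. Together with Section 3, this proves
(ii).

\subsection{Behavior of the planar solution at infinity}

Let $\bw\ge\zero$ be the integrable solution constructed over $\bR^2$, and put
$S=\sum_ir_iw_i$. From $\br^\tau R=\one^\tau$ we obtain
$\br^\tau A=\lambda\br^\tau$. Off the vortex points, \eqref{weq} therefore gives
\begin{equation}\label{S}
\Delta S=\lambda\sum_{i=1}^mr_i\,\phi(w_i).
\end{equation}
In particular, $S$ is subharmonic there. For large $|x|$, the mean value inequality
on the disk with center $x$ and radius $|x|/2$ shows that
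\[
S(x)\le\frac{4\|S\|_{L^1}}{\pi|x|^2}.
\]
Thus $w_i=O(|x|^{-2})$, and the boundary condition $u_i\to\ln r_i$ holds. Inserting
this bound and $t(1-t/2)\le\phi(t)\le t$ into \eqref{S}, we can fix
$\rho>1/\sqrt\lambda$, larger than all $|p_{i,s}|$, such that
\begin{equation}\label{Sineq}
\Big(\lambda-\frac{\sqrt\lambda}{|x|}\Big)S\le\Delta S\le\lambda S,\qquad|x|\ge\rho .
\end{equation}

We compare $S$ with $\eta=\re^{-\sqrt\lambda|x|}$ and
$\zeta=|x|^{-1/2}\re^{-\sqrt\lambda|x|}$, which satisfy
\[
\Delta\eta=\Big(\lambda-\frac{\sqrt\lambda}{|x|}\Big)\eta,\qquad
\Delta\zeta=\Big(\lambda+\frac1{4|x|^2}\Big)\zeta\ge\lambda\zeta .
\]
Choose $C$ and $c$ so that $c\,\zeta\le S\le C\eta$ on the circle $|x|=\rho$. If
$\bn\ne\zero$ we may take $c>0$, because $S\ge\br^\tau\bw^1>0$. Each of the
functions $h=S-C\eta$ and $h=c\,\zeta-S$ is nonpositive on this circle and tends to
zero at infinity. By \eqref{Sineq}, each satisfies an inequality $\Delta h\ge Vh$
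with $V>0$ in $|x|>\rho$, so it has no positive maximum there. Hence
$c\,\zeta\le S\le C\eta$ for $|x|\ge\rho$. Since all $r_i$ are positive, this gives
\eqref{udecay} and completes the proof of Theorems \ref{thu} and \ref{thf}.

\section{The case $a=0$}

Here $b_i=i$. If $R\by=\bz$, summing the first formula in \eqref{Ry} over $i\le j$
gives $j(y_j-y_{j+1})=z_1+\dots+z_j$. Since $y_{m+1}=0$, it follows that
\[
(R^{-1}\bz)_i=\sum_{j=i}^m\frac1j\sum_{l=1}^jz_l .
\]
The choice $\bz=\one$ gives $r_i=N-i$, and the choice $\bz=\bn$ gives the left-hand
side of \eqref{fcond}. This proves Theorem \ref{th0}.

\section{Decay rates and a concrete example}

Let $\lambda_0$ be twice the least eigenvalue of $R$. In the arXiv version of
\cite{HY}, the decay of the planar solution is stated in two forms. For every
$\vep\in(0,1)$ and large $|x|$, they are
\begin{align}
\big||f_i|^2-r_i\big|&\le C(\vep)\,\re^{-2\mu(1-\vep)\sqrt{\lambda_0}|x|},
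\qquad i=1,\dots,m,\label{old1}\\
\sum_{i=1}^m(u_i-\ln r_i)^2&\le C(\vep)\,\re^{-(1-\vep)\sqrt{\lambda\lambda_0}|x|}.
\label{old2}
\end{align}
Both are trivial when there are no vortices. Otherwise, the two-sided bounds
\eqref{fup}, \eqref{flow}, and \eqref{udecay} show that
\[
\eqref{old1}\text{ holds if and only if }\lambda_0\le1,\qquad
\eqref{old2}\text{ holds if and only if }\lambda_0\le4 .
\]
In these ranges our upper bounds even give them with $\vep=0$.

Both alternatives occur. For $a=0$ we have
\[
\lambda_0\le\frac{2\,\br^\tau R\br}{\br^\tau\br}
=\frac{2\sum_ir_i}{\sum_ir_i^2}=\frac6{2N-1}.
\]
So \eqref{old2} is true for all $N$, while \eqref{old1} is true for $N\ge4$ and is
then improved by \eqref{fup}. On the other hand, for $N=3$ and any $a\ge0$,
\[
R=\begin{pmatrix}2a^2+1&-(a^2+1)\\-(a^2+1)&2a^2+3\end{pmatrix},\qquad
\lambda_0=4(a^2+1)-2\sqrt{(a^2+1)^2+1}\ge(4-2\sqrt2)(a^2+1).
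\]
In this example \eqref{old1} fails for every $a\ge0$, and \eqref{old2} fails for
every $a\ge2$.

The discrepancy has two sources. First, the linearization of \eqref{ueq} at the
vacuum has the matrix $A=\lambda R\,\mathrm{diag}\{r_1,\dots,r_m\}$, whereas
\cite{HY} uses $\lambda R$. Second, passing from the sum of squares in \eqref{old2}
to \eqref{old1} should halve the exponent. The true exponent is $2\mu$ for all $N$
and $a$. The existence, uniqueness, and quantization statements of \cite{HY} are
unaffected.

\end{document}
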